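\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\effdim}{\mathrm{eff.}\dim}
\newcommand{\pre}{\operatorname{pre}}
\newcommand{\suf}{\operatorname{suf}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[The general upper bound and the free band]{Effective dimension: the general upper bound and the free band}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We sharpen the upper bound of Mazorchuk and Steinberg on the least dimension of an injective linear representation of a finite semigroup, find its correct form without their hypothesis, and characterize the cases of equality over every field with more than two elements. We also answer their question about the free band: on $n\ge3$ generators and over an infinite field, the least dimension is $2\sum_j\binom njE_j$, where the $E_j$ are the Euler numbers.
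\end{abstract}

\maketitle

\section{Introduction}

A linear representation of a finite semigroup $S$ over a field $\Bbbk$ is \emph{effective} if it is injective, and $\effdim_\Bbbk(S)$ is the least dimension of such a representation. Let $M$ be $S$ with an identity adjoined if necessary, and let $I$ be its minimal ideal. Mazorchuk and Steinberg \cite[Theorem~4]{MS} proved that $\effdim_\Bbbk(S)\le |M|-1$, provided that $I$ is not a group of order divisible by the characteristic. They also computed the effective dimension of many families. For the free left regular band on $n$ generators, for instance, it is $1+n+\binom n2$. We take up two problems that their work leaves open.
\begin{enumerate}[$($a$)$]
\item What is the right form of the general bound, and when is it attained?
\item What is the effective dimension of the free band?
\end{enumerate}
The second is posed explicitly in \cite[Section~9.2]{MS}.

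For the first, we show that the bound $|M|-1$ can fail only if $I$ is a group of order two and $\Bbbk$ has characteristic two. In that case the optimal bound is $|M|$. For $\Bbbk\ne\mathbb F_2$ we characterize the semigroups attaining these bounds. When $I$ is large, much more can be saved. Over the complex field we obtain
\[
\effdim_{\mathbb C}(S)\le |M|-|I|+\tfrac{3}{\sqrt8}\sqrt{|I|},
\]
which uses, and extends to all finite semigroups, Moret\'o's sharp bound for groups \cite{Mo}.

For the second, let $E_j=1,1,1,2,5,16,\dots$ ($j\ge0$) be the number of alternating permutations of $j$ letters, see \cite{Sta}. We prove that over an infinite field the free band on $n\ge 3$ generators has effective dimension
\[
2\sum_{j=0}^n\binom nj E_j .
\]
This number is a lower bound over every field, but over a fixed finite field it is not attained for large $n$. Truncations of the sum give the effective dimensions of relatively free bands. The formula for free left regular bands consists of the terms $\binom njE_j$ with $j\le2$.

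Work since \cite{MS} has treated path semigroups \cite{Fo}, the minimal length of completely reducible effective modules \cite{St} and diagram monoids \cite{EJK}. Linearity of bands in general is studied in \cite{CO}. We know of no earlier result on (a) or (b) beyond those mentioned. Our tools are Bergman's lemma \cite{KR,MS}, the Hankel matrix construction from automata theory \cite{Fl}, the Green--Rees solution of the word problem for the free band \cite{GR}, and the straightening argument for skew Specht modules \cite{JP}, here for the zigzag shape.

Section~\ref{s2} collects three lemmas on effective modules. Section~\ref{s3} deals with (a) and Section~\ref{s4} with (b). Section~\ref{s5} lists some numerical values.

\section{Effective modules}\label{s2}

Modules are finite dimensional, unital and on the left. By \cite[Proposition~3]{MS}, passing from $S$ to $M$, or to the opposite semigroup, does not change the effective dimension. A \emph{difference} is an element $s-t\in\Bbbk M$ with $s,t\in M$ distinct. A module is effective exactly when no difference annihilates it. In particular, $\Bbbk M/L$ is effective whenever the left ideal $L$ contains no difference.

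Bergman's lemma concerns left ideals with simple socle. We need the following extension.

\begin{lemma}\label{bergman}
Let $L$ be a left ideal of $\Bbbk M$ with multiplicity-free socle, each of whose simple submodules contains a difference. Then $\dim LV\ge\dim L$ for every effective module $V$.
\end{lemma}

\begin{proof}
Let $T_1,\dots,T_m$ be the simple submodules of $L$. Choose differences $\delta_i\in T_i$ and vectors $v_i\in V$ with $\delta_iv_i\ne0$. Extension of scalars to the rational function field $K=\Bbbk(x)$ preserves the radical and takes non-isomorphic simple modules to non-isomorphic simple modules, because finite dimensional division algebras remain division algebras. So the $T_i\otimes K$ are the only simple submodules of $L\otimes K$. None of them annihilates $v=\sum_i x^iv_i$. Hence $y\mapsto yv$ embeds $L\otimes K$ in $LV\otimes K$.
\end{proof}

\begin{lemma}\label{count}
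Let $\Bbbk\ne\mathbb F_2$ and let $L$ be a left ideal of $\Bbbk M$. Suppose that each simple submodule $T$ of $L$ contains a difference and is one-dimensional over $\mathrm{End}_{\Bbbk M}(T)$. Then the socle of $L$ is multiplicity-free.
\end{lemma}

\begin{proof}
Suppose that $L$ contains a copy of $T\oplus T$. This copy has $|T|+1$ simple submodules, any two of which meet in $0$. There are only finitely many differences, so $q=|\Bbbk|$ is finite. Put $r=\dim T$. Each of the $q^r+1$ submodules is generated by a difference, hence spanned by differences, and so contains at least $r$ of them up to sign.

View differences up to sign as edges of the complete graph on $M$. The edges of a forest are linearly independent. Thus the edges lying in $T\oplus T$ form a graph whose spanning forests have at most $2r$ edges, and such a graph has at most $\binom{2r+1}2$ edges. This gives $(q^r+1)r\le r(2r+1)$, which is false for $q\ge3$.
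\end{proof}

The last lemma is the classical Hankel matrix construction, cf.~\cite{Fl}.

\begin{lemma}\label{hankel}
Let $f$ be a $\Bbbk$-valued function on a monoid, and suppose that the matrix $(f(xy))_{x,y}$ has finite rank $d$. Then the monoid has a $d$-dimensional module which separates $s$ from $t$ whenever $f(s)\ne f(t)$.
\end{lemma}

\begin{proof}
Take the span of the functions $x\mapsto f(xy)$ with the action $(sh)(x)=h(xs)$. It contains $f$, and $(sf)(1)=f(s)$.
\end{proof}

\section{The general upper bound}\label{s3}

In this section $e$ is an idempotent of $I$, $G$ is the maximal subgroup at $e$, and $\mathcal L_e=Me$ is the $\mathcal L$-class of $e$. Let $I$ have $a$ $\mathcal R$-classes and $b$ $\mathcal L$-classes, so that $|I|=ab|G|$. Replacing $S$ by its opposite if necessary, \emph{we assume that $a\le b$}.

\subsection{The contribution of the minimal ideal}

\begin{theorem}\label{ideal}
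Let $S$ be a finite semigroup.
\begin{enumerate}[$($i$)$]
\item If $I=G$, then $\effdim_\Bbbk(S)\le|M|-|I|+\effdim_\Bbbk(G)$ for every field $\Bbbk$.
\item If $\Bbbk$ is infinite, then
\[
\effdim_\Bbbk(S)\le|M|-|I|+a\cdot\max\{1,\effdim_\Bbbk(G)\}.
\]
\item $\effdim_{\mathbb C}(S)\le|M|-|I|+\frac3{\sqrt8}\sqrt{|I|}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We use only that $Me=G$. Then $s\mapsto se$ is a homomorphism $M\to G$, through which $M$ acts on an effective $G$-module $Y$ of least dimension. If $se\ne te$, then $Y$ separates $s$ and $t$. Otherwise $(s-t)(1-e)=s-t$. Consequently
\begin{equation}\label{PL}
\bigl(\Bbbk M(1-e)/L\bigr)\oplus Y
\end{equation}
is effective for every submodule $L$ of $\Bbbk M(1-e)$ containing no difference. Take $L=0$.

(ii) Let $Y$ be a non-zero effective $G$-module of least dimension. As $\Bbbk$ is infinite, infinitely many vectors of $Y$ have trivial stabilizer. So there are $y_1,\dots,y_b\in Y$ for which the $b|G|$ vectors $gy_j$ are distinct and non-zero. Let $r_1,\dots,r_b\in eM$ represent the $\mathcal L$-classes of $I$. By Green's lemma, each element of $I$ is uniquely of the form $xr_j$ with $x\in\mathcal L_e$. Therefore
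\[
\Bbbk I\to\Bbbk\mathcal L_e\otimes_{\Bbbk G}Y,\qquad xr_j\mapsto x\otimes y_j,
\]
is a homomorphism of $\Bbbk M$-modules. The group $G$ acts freely on the right of $\mathcal L_e$, with $a$ orbits. Hence the target has dimension $a\dim Y$ and the map is injective on $I$. Its kernel is thus a left ideal of dimension at least $|I|-a\dim Y$ that contains no difference.

(iii) By \cite[Theorem~A]{Mo}, every finite group satisfies $\effdim_{\mathbb C}(G)\le\frac3{\sqrt8}\sqrt{|G|}$. Apply (ii) and $a\le\sqrt{ab}$.
\end{proof}

Equality holds in (iii) for $(\mathbb Z/2\mathbb Z)^3$. We next show that (ii) is attained for every $a\ge2$. For $3\le i\le a$, let $\tau_i$ be the element of the full transformation monoid $\mathcal T_a$ sending $i$ to $2$ and all other points to $1$. Let $M\le\mathcal T_a\times\mathcal T_a^{\mathrm{op}}$ consist of the identity, the pairs $(\tau_i,\tau_i)$ and all pairs of constant maps. Here (ii) gives the bound $2a-1$.

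Let $V$ be effective, put $N=\{v\in V:Iv=0\}$, and let $c_i$ be the pair of constants with values $i$ and $1$. Choose $v$ with $(c_2-c_1)v\ne0$. The vectors $(c_i-c_1)v$, $2\le i\le a$, lie in $N$, and applying the $(\tau_j,\tau_j)$ shows that they are independent. By symmetry, the right module $V^*I=(V/N)^*$ contains $a-1$ independent vectors killed by $I$. It is not itself killed by $I$, so $\dim V\ge(a-1)+a$.

\subsection{The cases of equality}

Put $\varepsilon=1$ if $I$ is a group of order two and $\Bbbk$ has characteristic two, and $\varepsilon=0$ otherwise.

\begin{theorem}\label{extremal}
For every finite semigroup $S$ and every field $\Bbbk$,
\[
\effdim_\Bbbk(S)\le|M|-1+\varepsilon .
\]
If $\Bbbk\ne\mathbb F_2$, then equality holds if and only if both of the following conditions are satisfied.
\begin{enumerate}[$($i$)$]
\item The ideal $I$ is one of the following:
\begin{itemize}
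\item the trivial semigroup or the right zero semigroup of order two;
\item $\mathbb Z/p\mathbb Z$, where $p$ is prime and $1+x+\dots+x^{p-1}$ is irreducible over $\Bbbk$;
\item $\mathbb Z/3\mathbb Z$ in characteristic $3$, or $\mathbb Z/4\mathbb Z$ in characteristic $2$.
\end{itemize}
\item The module $P=\Bbbk M(1-e)$ has multiplicity-free socle, and each of its simple submodules contains a difference.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $b\ge2$. As observed in \cite{MS}, the module $\Bbbk M/\Bbbk\mathcal L_e$ is then effective. Indeed, two elements of $\mathcal L_e$ act differently on the coset of any $x\in I\setminus\mathcal L_e$, and any other two elements act differently on the coset of $1$. Thus $\effdim_\Bbbk(S)\le|M|-a|G|$. This proves the inequality, and shows that equality forces $I$ to be a right zero semigroup. In that case every subspace of $\Bbbk I$ is a left ideal. If $b\ge3$ and $\Bbbk\ne\mathbb F_2$, take a functional on the span of three elements of $I$ which gives them distinct values. Its kernel is a two-dimensional left ideal with no difference. So equality requires $b=2$.

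Now let $b=1$, so that $I=G$. For a finite group $H$, the ideal spanned by $\sum_{h\in H}h$ contains no difference unless $|H|=2=\operatorname{char}\Bbbk$. With this exception, $\effdim_\Bbbk(H)\le|H|-1$. The inequality now follows from Theorem~\ref{ideal}(i), and equality requires
\begin{equation}\label{groupeq}
\effdim_\Bbbk(G)=|G|-1+\varepsilon .
\end{equation}

Assume from now on that $\Bbbk\ne\mathbb F_2$. We check that \eqref{groupeq} holds exactly for the groups in (i). It holds for the trivial group. If $|G|=p$ is prime, then $\effdim_\Bbbk(G)$ is $2$ in characteristic $p$, and otherwise it is the least degree of an irreducible factor of $1+x+\dots+x^{p-1}$. This agrees with (i). Let $|G|$ be composite. If a proper non-trivial subgroup $H$ has $\effdim_\Bbbk(H)\le|H|-1$, then inducing from $H$ gives $\effdim_\Bbbk(G)\le|G|-2$. So \eqref{groupeq} forces the characteristic to be $2$ and all such $H$ to have order two, whence $|G|=4$. In characteristic $2$, the Klein group embeds in the unitriangular $2\times2$ matrices, while $\mathbb Z/4\mathbb Z$ has effective dimension $3$.

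It remains to prove that, given (i), equality is equivalent to (ii). Under (i) we have $Me=G$ and $\Bbbk M=P\oplus\Bbbk G$. The effective module $P\oplus Y$ from \eqref{PL} has dimension $|M|-1+\varepsilon$.

Suppose that this dimension is minimal. By \eqref{PL}, every simple submodule $T$ of $P$ contains a difference. Assume that $T$ has dimension at least two over its endomorphism ring. Then its projective cover occurs at least twice as a summand of $\Bbbk M$. It is not a summand of $\Bbbk G=\Bbbk Me$: if $I=G$, then $e$ is central and $eT=0$, and otherwise $\dim\Bbbk G=1$. So it occurs twice in $P$. Deleting one copy leaves the annihilator of $P\oplus Y$ unchanged, contrary to minimality. Lemma~\ref{count} now gives (ii).

Conversely, assume (ii) and let $V$ be effective. By Lemma~\ref{bergman}, $\dim PV\ge\dim P$. This suffices if $G$ is trivial. If $I=G$, then $V=PV\oplus eV$ and $eV$ is effective for $G$, so $\dim V\ge\dim P+\dim Y$.
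\end{proof}

\begin{remark}
{\rm
If $I$ is a group, then $P$ is the algebra $\Bbbk M/\Bbbk I$. Its socle is multiplicity-free exactly when it is basic and self-injective, as one sees by comparing dimensions with its injective hull. Adjoining new identities one after another to a group listed in (i) gives $P\cong\Bbbk^m$, with minimal ideals spanned by differences of consecutive idempotents. In particular, in characteristic $2$ there are monoids of every order $|M|\ge2$ with effective dimension $|M|$. This includes $\mathbb F_2$, because extending scalars cannot increase the effective dimension.

We do not classify the cases of equality over $\mathbb F_2$, where the answer is different. For example, the null semigroup of order three has effective dimension $3$ over $\mathbb F_2$ but violates (ii).
}
\end{remark}

\section{Effective dimension of the free band}\label{s4}

\subsection{Prefixes and suffixes}

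Let $A$ be a totally ordered alphabet with $n$ letters, and let $F(A)$ be the free band monoid on $A$. The \emph{content} $c(w)$ of a word $w\in A^*$ is its set of letters. By \cite{GR}, two non-empty words are equal in $F(A)$ if and only if they have the same content, their longest prefixes of smaller content are equal in $F(A)$, and so are their longest suffixes of smaller content. In particular, in $F(A)$,
\begin{equation}\label{rect}
xzy=xy\quad\text{whenever}\quad c(z)\subseteq c(x)=c(y).
\end{equation}
Also, an element whose content is a given pair of letters is determined by its first and last letters.

Write $\pre_aw$ and $\suf_aw$ for the longest prefix and the longest suffix of $w$ avoiding the letter $a$. Let $\theta_0$ be the universal relation on $A^*$, and let $\theta_1=\lambda_1=\rho_1$ be equality of content. For $j\ge1$ define
\begin{align*}
u\mathrel{\lambda_{j+1}}v&\iff u\mathrel{\theta_j}v\ \text{ and }\ \pre_au\mathrel{\theta_j}\pre_av\ \text{ for all }a\in A,\\
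u\mathrel{\rho_{j+1}}v&\iff u\mathrel{\theta_j}v\ \text{ and }\ \suf_au\mathrel{\theta_j}\suf_av\ \text{ for all }a\in A,
\end{align*}
and $\theta_{j+1}=\lambda_{j+1}\cap\rho_{j+1}$. These relations are not affected by enlarging the alphabet. Reversal of words interchanges $\lambda_j$ and $\rho_j$. So every statement below has a \emph{mirror image}, obtained by reversing words and transposing matrices.

An \emph{arrangement} of length $j$ is a sequence $\alpha=(a_1,\dots,a_j)$ of distinct letters. We put $B_i=B_i(\alpha)=\{a_1,\dots,a_i\}$ and call $\alpha$ an \emph{ordering} of $B_j$. Its sign $\sgn\alpha$ is that of the permutation which sorts it. An arrangement selects nested factors of a word $w$:
\[
w_0=w,\qquad w_i=\begin{cases}\pre_{a_i}w_{i-1},&i\text{ odd};\\ \suf_{a_i}w_{i-1},&i\text{ even}.\end{cases}
\]
Step $i$ is \emph{proper} if $a_i\in c(w_{i-1})$. We say that $\alpha$ is \emph{proper for $w$} if all its steps are proper.

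\begin{lemma}\label{words}
\begin{enumerate}[$($i$)$]
\item The relations $\lambda_j,\rho_j,\theta_j$ are congruences whose quotients are bands. They are preserved by erasing all occurrences of a letter.
\item $A^*/\theta_n=F(A)$.
\item If $u\mathrel{\theta_{j-1}}v$ holds and $u\mathrel{\lambda_j}v$ fails, then some arrangement of length $j$ is proper for exactly one of $u$ and $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by induction on $j$. Indeed, $\pre_a(uv)$ is $\pre_au$ if $a\in c(u)$ and is $u\pre_av$ otherwise, and $\pre_a$ commutes with erasing any other letter. For (ii), the Green--Rees criterion shows by induction on $m$ that $\theta_m$-related words whose content has at most $m$ letters are equal in $F(A)$.

We prove (iii) and its mirror image by induction, the case $j=1$ being clear. Let $j\ge2$. Choose $a$ so that $u'=\pre_au$ and $v'=\pre_av$ are not $\theta_{j-1}$-related. Then $a\in c(u)=c(v)$ and $u'\mathrel{\theta_{j-2}}v'$. We claim that $u'\mathrel{\rho_{j-1}}v'$ fails. This is clear if $j=2$. If $j\ge3$, then $c(u')=c(v')$, so each pair $(\pre_bu',\pre_bv')$ equals $(\pre_bu,\pre_bv)$ or $(u',v')$. Thus $u'\mathrel{\lambda_{j-1}}v'$, and the claim follows. Apply the mirror statement to $u',v'$ and put $a$ in front of the resulting arrangement.
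\end{proof}

Set
\[
F_n(\ell,r)=A^*/(\lambda_\ell\cap\rho_r),\qquad D(n,\ell)=\sum_{j=0}^{\ell}\binom njE_j .
\]
Thus $F_n(n,n)=F(A)$, while $F_n(2,1)$ is the free left regular band, whose effective dimension is $D(n,2)$ by \cite{MS}. The other $F_n(\ell,r)$ are also relatively free, cf.~\cite{GP,Wi}, but we shall not need this.

\begin{theorem}\label{band}
Let $3\le\ell,r\le n$ and $|\ell-r|\le1$. For every field $\Bbbk$,
\[
\effdim_\Bbbk(F_n(\ell,r))\ge D(n,\ell)+D(n,r).
\]
Equality holds if $\Bbbk$ is infinite, or finite and sufficiently large in terms of $n$. In particular, over such a field the free band on $n\ge3$ generators has effective dimension $2\sum_{j=0}^n\binom njE_j$.
\end{theorem}

\subsection{The upper bound}

Fix $1\le\ell\le n$ and scalars $t_i(a)$, for $1\le i\le\ell+1$ and $a\in A$, to be chosen later. The symbol $*$ stands for a missing letter. Put $t_i(*)=0$ and $t_i(C)=\sum_{a\in C}t_i(a)$.

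For $C\subseteq A$ with $1\le i=|C|\le\ell$, define a function on $A^*$ by
\[
\xi_C(w)=t_i(C)-t_i(x).
\]
Here $x$ is the last letter of $w$ belonging to $C$ if $i$ is odd, and the first such letter if $i$ is even; if $w$ avoids $C$, then $x=*$. For an arrangement $\alpha$ of length $1\le j\le\ell$ put
\begin{align*}
\Delta_i&=\xi_{B_{i-1}\cup\{a_i\}}-\xi_{B_{i-1}\cup\{a_{i+1}\}}&&(1\le i<j),\\
\Pi_i&=\Delta_{i-2}\Delta_{i-4}\cdots&&(1\le i\le j+1),\\
g_\alpha&=\xi_{B_j}\Pi_j .
\end{align*}
The products run over positive indices, so $\Pi_1=\Pi_2=1$. For the empty arrangement put $g_\alpha=1$.

Let $U$ be the span of the $g_\alpha$ with $\alpha$ of odd length at most $\ell$, and let $W$ be the corresponding span for even length. For $i\ge3$, expanding $\Delta_{i-2}$ writes $\Pi_i$ as $g_\beta-g_{\beta'}$ with $\beta,\beta'$ of length $i-2$. Hence $\Pi_i\in U$ for odd $i\ge3$, and $\Pi_i\in W$ for even $i$.

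Finally, for $B\subseteq A$ with $1\le j=|B|\le\ell$, put
\[
K_B(u,v)=\sum_{\alpha}\sgn\alpha\prod_{i=1}^j\bigl(\xi_{B_i}-t_i(B_{i-1})\bigr).
\]
The sum is over the orderings of $B$. The function $\xi_{B_i}$ is evaluated at $u$ for odd $i$ and at $v$ for even $i$.

\begin{lemma}\label{spaces}
\begin{enumerate}[$($i$)$]
\item $\dim U+\dim W\le D(n,\ell)$.
\item For each letter $x$, the space $U$ is stable under the substitution $w\mapsto wx$, and $W$ is stable under $w\mapsto xw$.
\item $K_B(\cdot,v)\in U$ and $K_B(u,\cdot)\in W$ for all words $u,v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma_i$ interchange positions $i$ and $i+1$ of an arrangement. Among the sets $B_h$ it changes only $B_i$. Congruences of indices are modulo $2$.

(i) It suffices to show that, for $|B|=j\ge1$, the $g_\alpha$ with $\alpha$ an ordering of $B$ span a space of dimension at most $E_j$. Let $\Gamma$ be generated by the $\sigma_h$ with $h\equiv j$, and put $\mu_\alpha=\xi_{B_j}\xi_{B_{j-2}}\cdots$. Then $g_\alpha=\sum_{\sigma\in\Gamma}\sgn(\sigma)\mu_{\alpha\sigma}$. So we need only the \emph{sorted} orderings, those with $a_h<a_{h+1}$ for all $h\equiv j$.

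Suppose that $\alpha$ is sorted and that $a_i<a_{i+1}$ for some $i\not\equiv j$. Let $\Gamma'=\langle\Gamma,\sigma_i\rangle$. Since $\mu_{\beta\sigma_i}=\mu_\beta$ for every $\beta$, we have $\sum_{\sigma\in\Gamma'}\sgn(\sigma)\mu_{\alpha\sigma}=0$. Grouping the terms by the cosets $\sigma\Gamma$ gives a relation $\sum\pm g_\beta=0$. Here $\beta$ runs once through the sorted orderings obtained from $\alpha$ by permuting those of the positions $i-1,\dots,i+2$ that exist. As $\alpha$ increases along these positions, all the other $\beta$ are lexicographically larger. By descending induction, the space is spanned by the $g_\alpha$ with $\alpha$ sorted and $a_i>a_{i+1}$ for all $i\not\equiv j$. There are $E_j$ such orderings.

(ii) The substitution fixes $\xi_C$ if $x\notin C$, and turns it into the constant $t_{|C|}(C\setminus\{x\})$ if $x\in C$. So it fixes $g_\alpha$ if $x\notin B_j$. If $x=a_j$, then $g_\alpha$ becomes $t_j(B_{j-1})\Pi_j$.

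Suppose that $x\in\{a_i,a_{i+1}\}$, where $\Delta_i$ is one of the factors of $g_\alpha$. The factors of higher index become constants, $\Pi_i$ is fixed, and $\Delta_i$ becomes $\pm(\xi_{B_{i+1}\setminus\{x\}}-t_i(B_{i-1}))$. The result is a combination of $t_i(B_{i-1})\Pi_i$ and a $g_\beta$ with $\beta$ of length $i$. In both cases we remain in the required space, since the coefficient of $\Pi_1$ is $t_1(\emptyset)=0$. In the only remaining case $x=a_1$ and $j$ is even, and then $g_\alpha$ becomes a constant, which lies in $W$.

(iii) Expand the product in $K_B$ according to the set $T$ of indices at which $\xi_{B_i}$ is chosen. If $i\notin T$ and $i+1\in T$ for some $i\ge1$, then $B_i$ does not appear, and the terms of $\alpha$ and $\alpha\sigma_i$ cancel. The set $T=\emptyset$ contributes $0$ because $t_1(\emptyset)=0$. This leaves the sets $T=\{1,\dots,m\}$. Fixing $a_{m+1},\dots,a_j$, we see that $K_B$ is a linear combination of the functions
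\[
H_C=\sum_{\alpha\text{ an ordering of }C}\sgn\alpha\ \xi_{B_1}\cdots\xi_{B_m},\qquad C\subseteq B,\quad m=|C|\ge1.
\]
Group the orderings into orbits under the $\sigma_i$ with $i\equiv m$. This writes $H_C$ as a sum of terms $\pm g_\alpha\cdot\xi_{B_{m-1}}\xi_{B_{m-3}}\cdots$, which proves the claim for one variable. Using the $\sigma_i$ with $i\not\equiv m$ gives terms $\pm\Pi_{m+1}\cdot\xi_{B_m}\xi_{B_{m-2}}\cdots$, which proves it for the other.
\end{proof}

\begin{proposition}\label{upper}
Let $\Bbbk$ be infinite or sufficiently large. Then $A^*/\lambda_\ell$ has a module of dimension at most $D(n,\ell)$ which separates $u$ from $v$ whenever, for some $1\le j\le\ell$, the relation $u\mathrel{\theta_{j-1}}v$ holds and $u\mathrel{\lambda_j}v$ fails.
\end{proposition}

\begin{proof}
Given a word $w$ and an arrangement $\alpha$ of length $j$, regard the $w_i$ as factors with specified positions in $w$. For $1\le i\le j+1$, let $s_i$ be the letter of $w$ adjacent to $w_{i-1}$, on the left for odd $i$ and on the right for even $i$. Put $s_i=*$ if there is none. Equivalently, $s_i=a_h$ for the last proper step $h<i$ of parity opposite to $i$, and $s_i=*$ if there is no such step. Define
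\[
f(w)=\sum_{j=1}^{\ell}\ \sum_{\alpha\text{ of length }j}\sgn\alpha\ t_{j+1}(s_{j+1})\prod_{i=1}^j\bigl(t_i(a_i)-t_i(s_i)\bigr).
\]
The term of $\alpha$ depends on $w$ only through the set of proper steps, hence only through the contents of $w_0,\dots,w_{j-1}$. If $u\mathrel{\lambda_\ell}v$, then $c(u)=c(v)$ and $u_h\mathrel{\theta_{\ell-h}}v_h$ for $h\ge1$. So $f$ is a function on $A^*/\lambda_\ell$. We shall apply Lemma~\ref{hankel} to it.

\emph{The rank.} Fix $\alpha$ and a cut $w=uv$. Let $J_i$ be the maximal factor around the cut that avoids $B_i$. The $i$-th factor in the term of $\alpha$ in $K_{B_j}(u,v)$ is $t_i(a_i)-t_i(x)$, where $x$ is the letter (or $*$) adjacent to $J_i$, on the left for odd $i$ and on the right for even $i$. This vanishes if $x=a_i$. If $x\ne a_i$, then $J_i$ shares that end with $J_{i-1}$, and so $J_i$ is $\pre_{a_i}J_{i-1}$ or $\suf_{a_i}J_{i-1}$, respectively. Thus the term vanishes unless the cut lies within $w_j$, ends included. For such a cut $J_i=w_i$ for all $i$, and the term equals $\sgn\alpha\prod_i(t_i(a_i)-t_i(s_i))$.

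Of these cuts, only the left end of $w_j$ can directly follow a letter of $B_j$, and only the right end can directly precede one. Therefore
\[
f(w)=\sum_{w=uxv,\ x\in A}\kappa_x(u,v),
\]
where, with both sums restricted to $|B|\le\ell$,
\[
\kappa_x(u,v)=\sum_{\substack{B\ni x\\|B|\text{ even}}}t_{|B|+1}(x)K_B(ux,v)+\sum_{\substack{B\ni x\\|B|\text{ odd}}}t_{|B|+1}(x)K_B(u,xv).
\]
It follows that
\[
f(ww')=\sum_{w'=uxv}\kappa_x(wu,v)+\sum_{w=uxv}\kappa_x(u,vw').
\]
By Lemma~\ref{spaces}, the first sum lies in $U$ as a function of $w$, and the second lies in $W$ as a function of $w'$. So the matrix $(f(ww'))$ has rank at most $\dim U+\dim W\le D(n,\ell)$.

\emph{Separation.} Let $u,v,j$ be as in the statement, and treat the $t_i(a)$ as indeterminates. The part of $f(u)-f(v)$ of degree $j+1$ comes from the $\alpha$ of length $j$. Since $u_h\mathrel{\theta_{j-1-h}}v_h$, each of the first $j-1$ steps is proper for both words or for neither. If one of these steps is improper, it changes neither word. Then $u_{j-1}\mathrel{\theta_1}v_{j-1}$, and the last steps agree too.

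So only those $\alpha$ contribute which are proper for exactly one of $u,v$. By Lemma~\ref{words}(iii) there is at least one. With $a_0=a_{-1}=*$, such an $\alpha$ contributes
\[
\pm\bigl(t_{j+1}(a_j)-t_{j+1}(a_{j-2})\bigr)\prod_{i=1}^j\bigl(t_i(a_i)-t_i(a_{i-1})\bigr).
\]
Fix one of them. Specialize $t_i$ to the indicator function of $a_i$ for $i\le j$, and $t_{j+1}$ to that of $a_j$. This contribution becomes $\pm1$. Any other contribution has a zero factor, at the first position where its arrangement differs from $\alpha$. Hence $f(u)-f(v)$ is a non-zero polynomial.

The number of these polynomials and their degrees are bounded in terms of $n$. We can therefore choose the scalars $t_i(a)\in\Bbbk$ so that none of them vanishes.
\end{proof}

\subsection{The lower bound}

Now let $\Bbbk$ be arbitrary. The simple modules of a band are those of its maximal semilattice image, see \cite{Br}. For $F(A)$ they are the characters $\chi_B$, $B\subseteq A$, where $\chi_B(w)$ is $1$ if $w$ avoids $B$ and $0$ otherwise. Let $m_B(V)$ be the multiplicity of $\chi_B$ as a composition factor of $V$.

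For each $B$ choose a word $e_B$ of content $A\setminus B$. The homomorphism $F(B)\to e_BF(A)e_B$ given on letters by $x\mapsto e_Bxe_B$ makes $e_BV$ an $F(B)$-module. The functor $V\mapsto e_BV$ is exact. It sends $\chi_C$ to $\chi_C$ if $C\subseteq B$, and to $0$ otherwise. Hence
\begin{equation}\label{restrict}
m_C(e_BV)=m_C(V)\qquad(C\subseteq B).
\end{equation}

For an ordering $\alpha$ of $A$, write $e_i=e_{B_i}$ and $d_i=a_{i-1}-a_i$. Define elements of $\Bbbk F(A)$ by
\[
p_\alpha=(e_1e_3d_3)(e_3e_5d_5)\cdots,\qquad q_\alpha=\cdots(d_4e_4e_2)(d_2e_2e_0),
\]
with one bracket for each $d_i$, $2\le i\le n$.

\begin{lemma}\label{triangle}
Let $n\ge2$ and let $\alpha,\beta$ be orderings of $A$. Put $C_i=B_i(\alpha)$ for odd $i$ and $C_i=B_i(\beta)$ for even $i$. For any choice of the words $e_B$, the following hold.
\begin{enumerate}[$($i$)$]
\item $p_\alpha zq_\beta=0$ for every non-empty word $z$.
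\item $p_\alpha q_\beta=0$ unless $C_1\subset C_2\subset\dots\subset C_n$.
\item $p_\alpha q_\alpha=s-t$, where $s,t$ have content $A$, are $\mathcal L$-equivalent in $F(A)$ and are not $\lambda_n$-related.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=2$ we have $p_\alpha=1$ and $q_\alpha=(a_1-a_2)e_\emptyset$. The claims hold because an element of content $A$ is determined by its first and last letters.

Let $n\ge3$ and $C_1=\{a\}$, and let $z$ be any word, possibly empty. The coefficients of $p_\alpha$ sum to zero, and so do those of $q_\beta$. Each word of $p_\alpha$ has content $A\setminus\{a\}$ and begins with $e_{\{a\}}$. If $a\in c(z)$, then $p_\alpha zq_\beta=0$ by \eqref{rect}. So assume that $a\notin c(z)$, and write $q_\beta=q'd_2e_{C_2}e_\emptyset$, where $d_2$ refers to $\beta$.

Suppose that $a\notin C_2$. If $n\ge4$, then $q'$ ends with $e_{C_2}$, which contains $a$. All words of $p_\alpha zq'$ then have content $A$, so \eqref{rect} shows that the two terms of $d_2$ cancel. If $n=3$, then $C_2=\{x,y\}=A\setminus\{a\}$ and
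\[
p_\alpha zq'd_2=\pm e_{\{a\}}(x-y)z(x-y)=0,
\]
again by comparing first and last letters. In both cases $p_\alpha zq_\beta=0$.

Suppose now that $C_2=\{a,b\}$. The words of $p_\alpha zq'$ avoid $a$ and begin with $e_{\{a\}}$, and their coefficients sum to zero. As $be_{C_2}$ has content $A\setminus\{a\}$, \eqref{rect} gives $p_\alpha zq'be_{C_2}=0$. Hence
\[
p_\alpha zq_\beta=\pm(p_\alpha zq')\,ae_{C_2}e_\emptyset,
\]
with sign $+$ if $\alpha=\beta$. Let $\alpha',\beta'$ be obtained by deleting $a$. Then $p_\alpha$ and $q'$ are the reversals of $q_{\alpha'}$ and $p_{\beta'}$, formed over $A\setminus\{a\}$ from the reversed words $e_B$, $a\in B$. So (i) and (ii) follow by induction.

If $\alpha=\beta$, induction also gives $p_\alpha q'=s'-t'$, where $s',t'$ have content $A\setminus\{a\}$ and are not $\rho_{n-1}$-related. Take $s=s'ae_{C_2}e_\emptyset$ and $t=t'ae_{C_2}e_\emptyset$. Both are $\mathcal L$-equivalent to $e_\emptyset$. Since $\pre_as=s'$ and $\pre_at=t'$, they are not $\lambda_n$-related.
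\end{proof}

Call an $F(A)$-module \emph{$\ell$-separating} if it separates any two $\mathcal L$-equivalent elements of content $A$ that are not $\lambda_\ell$-related. This property passes from $V$ to the $F(B)$-module $e_BV$. Indeed, erasing the letters outside $B$ undoes the substitution $x\mapsto e_Bxe_B$, so Lemma~\ref{words}(i) applies.

\begin{proposition}\label{lower}
Let $3\le\ell\le n$ and let $V$ be $\ell$-separating. Then $m_B(V)\ge E_{|B|}$ whenever $|B|\le\ell$.
\end{proposition}

\begin{proof}
First let $|B|\ge2$. By \eqref{restrict} we may assume that $B=A$ and that $V$ is $n$-separating, where now $n\ge2$. Lift the primitive idempotent of $\chi_A$ to an idempotent $\pi\in\Bbbk F(A)$, so that $\dim\pi V=m_A(V)$. As $\chi_A(\pi)=1$, the element $\pi-1$ is a combination of non-empty words. Thus $p_\alpha\pi q_\beta=p_\alpha q_\beta$ by Lemma~\ref{triangle}(i).

Consider the $E_n$ orderings with $a_1>a_2<a_3>\cdots$. If $\alpha,\beta$ are two of them and $p_\alpha q_\beta\ne0$, then the chain in Lemma~\ref{triangle}(ii) defines an ordering $\gamma$. It arises from $\alpha$ by interchanging some pairs of positions $(i,i+1)$ with $i$ even, and from $\beta$ by interchanging some with $i$ odd. Hence $\alpha\le\gamma\le\beta$ lexicographically.

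By Lemma~\ref{triangle}(iii), there are $v_\beta\in V$ with $p_\beta q_\beta v_\beta\ne0$. The $E_n$ vectors $\pi q_\beta v_\beta$ are independent: given a relation among them, apply $p_\beta$ for the largest $\beta$ that occurs. So $m_A(V)\ge E_n$.

For the remaining sets, we return to the original alphabet. Take distinct letters $a,b,c$ and put $e=e_{\{a\}}$. The elements $s=ebae$ and $t=ecae$ are $\mathcal L$-equivalent. They are not $\lambda_3$-related, because $\suf_b\pre_as$ is empty and $\suf_b\pre_at$ is not. So $V$ separates them. They are idempotents of $eF(A)e$, and both have rank $m_\emptyset(V)$ on the space $eV$ of dimension $m_\emptyset(V)+m_{\{a\}}(V)$. If either multiplicity vanished, both would act as $0$ or both as $e$. So both multiplicities are at least $1$.
\end{proof}

Let $V$ be an effective module for $F_n(\ell,r)$, with $3\le\ell,r\le n$. Let $I$ be the minimal ideal of $F(A)$, which consists of the elements of content $A$, and put $N=\{v\in V:Iv=0\}$. If $s,t\in I$ are $\mathcal L$-equivalent, then $s-t=(s-t)s$. If they are $\mathcal R$-equivalent, then $s-t=s(s-t)$. Hence $IV$ is $\ell$-separating, and $V/N$ has the mirror property for $r$.

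By \eqref{rect}, we have $w'xw=w'w$ for $w,w'\in I$ and any $x$. So every element of $F(A)$ acts as the identity on the image of $IV$ in $V/N$, and this image has no composition factor other than $\chi_\emptyset$. Therefore
\begin{equation}\label{split}
m_B(V)\ge m_B(IV)+m_B(V/N)\qquad(B\ne\emptyset).
\end{equation}
With Proposition~\ref{lower} and its mirror image, this gives $\dim V\ge D(n,\ell)+D(n,r)-1$. The last dimension comes from a computation with three letters.

\begin{lemma}\label{three}
If $n=3$, then every effective $F(A)$-module $V$ has dimension at least $18=2D(3,3)$.
\end{lemma}

\begin{proof}
By \eqref{split} we may assume that $m_\emptyset(V)=1$. Proposition~\ref{lower} and its mirror image give $\dim IV\ge9$ and $\dim V/N\ge9$. The image of $IV$ in $V/N$ has dimension at most one, so $\dim(N\cap IV)\ge8$. It is therefore enough to find $y\in N\setminus IV$.

The idempotent $e=e_\emptyset$ has rank one, so it acts as $v\eta$ for some $v\in V$ and $\eta\in V^*$ with $\eta v=1$. For $w\in I$ we have $ewe=e$ and $w=wew$. Thus $\eta wv=1$, and $w$ acts as $(wv)(\eta w)$.

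Name the letters $x_i$, $i\in\mathbb Z/3\mathbb Z$, and put $h_i=e_{\{x_i\}}$. For $w\in I$, let $\varphi_i(w)$ be $1$ if the first $x_i$ in $h_iw$ is immediately preceded by $x_{i+1}$, and $0$ otherwise. Let $\psi_i(w)$ be $1$ if the last $x_i$ in $wh_i$ is immediately followed by $x_{i+1}$, and $0$ otherwise. By the Green--Rees criterion, $h_iwe$ takes exactly two values in $F(A)$, according to the value of $\varphi_i(w)$. The two corresponding vectors $h_iwv$ are distinct and $\eta$ is $1$ on both, so they are independent. The mirror statement holds as well. Hence there are $\eta_i\in V^*h_i$ and $v_i\in h_iV$ with
\[
\eta_iwv=\varphi_i(w),\qquad\eta wv_i=\psi_i(w)\qquad(w\in I).
\]
Put
\[
y=\sum_i(x_{i+1}-x_{i+2})v_i-v,\qquad\zeta=\sum_i\eta_i(x_{i+1}-x_{i+2})-\eta .
\]
For $w\in I$, the number $\psi_i(wx_{i+1})-\psi_i(wx_{i+2})$ is $1$ if $w$ ends in $x_i$, and $0$ otherwise. So $\eta wy=0$, whence $wy=0$. Thus $y\in N$, and symmetrically $\zeta$ vanishes on $IV$. In particular $\eta y=\zeta v=0$, and so
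\[
\zeta y+1=(\zeta+\eta)(y+v)=\sum_{i,j}\eta_i\,h_i(x_{i+1}-x_{i+2})(x_{j+1}-x_{j+2})h_j\,v_j .
\]

The terms with $i=j$ vanish by \eqref{rect}. For $i\ne j$, each of the four words $w=h_ixx'h_j$ lies in $I$ and contributes $\pm\varphi_i(w)\psi_j(w)$. Let $z$ be the letter other than $x_i,x_j$. If $xx'=x_jx_i$, then the first $x_i$ in $w$ is preceded by $x_j$ and the last $x_j$ is followed by $x_i$. Otherwise both of these neighbours are $z$. In neither case are they $x_{i+1}$ and $x_{j+1}$, respectively. So $\varphi_i(w)\psi_j(w)=0$. We conclude that $\zeta y=-1$, and hence $y\notin IV$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{band}]
Let $V$ be effective, and fix $C\subseteq A$ with three elements. Since $\lambda_\ell\cap\rho_r\subseteq\theta_3$, Lemma~\ref{words} shows that $e_CV$ is effective for $F(C)$. By Lemma~\ref{three} and \eqref{restrict},
\[
\sum_{B\subseteq C}m_B(V)\ge18=\sum_{B\subseteq C}2E_{|B|}.
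\]
For all other $B$, use \eqref{split} with Proposition~\ref{lower} and its mirror image. Summing gives $\dim V\ge D(n,\ell)+D(n,r)$.

Conversely, take the direct sum of the module of Proposition~\ref{upper} for $\ell$ and the mirror module for $r$. Let $u,v$ be distinct in $F_n(\ell,r)$, and let $j$ be least such that $u\mathrel{\theta_j}v$ fails. If $j\le\min(\ell,r)$, then $\lambda_j$ or $\rho_j$ fails, and the corresponding summand separates $u$ and $v$. Otherwise we may assume by symmetry that $j=\ell=r+1$. Then $\lambda_\ell\cap\rho_r=\lambda_j$, and the first summand separates them.
\end{proof}

\begin{remark}
{\rm
Some condition on the size of the field is necessary. If $V$ is an effective $F(A)$-module of dimension $2D(n,n)$, then \eqref{split} and Proposition~\ref{lower} force $\dim e_{\{a\}}V\le4$. The $n-1$ elements $e_{\{a\}}xae_{\{a\}}$, $x\ne a$, act differently on this space, so $n-1\le|\Bbbk|^{16}$. We do not know the exact value over a fixed finite field.
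}
\end{remark}

\section{A table for the free band}\label{s5}

The exponential generating function of the $E_j$ is $\sec x+\tan x$, see \cite{Sta}, so that of $D(n,n)$ is $e^x(\sec x+\tan x)$. Its singularity closest to the origin is a simple pole at $\pi/2$. Hence, over an infinite field, the effective dimension of the free band on $n$ generators is asymptotic to
\[
4e^{\pi/2}\,(2/\pi)^{n+1}\,n!\,.
\]
The first values are as follows.

\begin{center}
\begin{tabular}{|l||c|c|c|c|c|}
\hline
Number of generators & $3$ & $4$ & $5$ & $6$ & $7$\\
\hline\hline
Free left regular band \cite{MS} & $7$ & $11$ & $16$ & $22$ & $29$\\
\hline
Free band & $18$ & $48$ & $154$ & $588$ & $2618$\\
\hline
\end{tabular}
\end{center}

\end{document}
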